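\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\F{{\mathscr F}}
\def\L{{\mathscr L}}
\def\K{{\mathscr K}}
\def\S{{\mathcal S}}
\def\m{{\mathfrak m}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\rt{\varnothing}
\def\pa#1{\overleftarrow{#1}}
\def\pf#1{\medskip\noindent{\bf #1}\ }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf Second-order asymptotics for the return time}
\medskip
\centerline{\Large\bf of biased walks on trees}
\bigskip\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small
\noindent{\slshape\bfseries Summary.} For a null recurrent randomly biased walk on a Galton--Watson tree, in the diffusive or subdiffusive regime, the quenched tail of the return time to the root is known to first order. We find the second term for every value of the exponent $\kappa\in(1,\infty]$. When $\kappa<2$ it has size $1/n$ and an explicit Cauchy limit law. Its form changes at $\kappa=2$ and again at $\kappa=3$. For $\kappa<3$, an integral test gives its exact almost sure size, in lattice and non-lattice environments alike.\par}
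\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\T$ be a Galton--Watson tree with root $\rt$, in which each vertex $x\ne\rt$ carries a weight $A(x)>0$. The weights of the children of the different vertices form independent copies of a vector $(A_1,\dots,A_\nu)$, with $1<\E(\nu)<\infty$. We write $\pa x$ for the parent of $x$, $|x|$ for its generation, and $y<x$ when $y$ is a strict ancestor of $x$. The root is given an extra parent $\pa\rt\notin\T$.

In the environment $\omega$, the randomly biased walk $(X_n)$ starts at $\rt$. From $x\in\T$ it jumps to $\pa x$ with probability $\omega(x,\pa x):=(1+\sum_{\pa y=x}A(y))^{-1}$, and to a child $y$ with probability $A(y)\,\omega(x,\pa x)$. It is reflected at $\pa\rt$. The law of the environment is $\P$, and $\P^*$ is $\P$ conditioned on survival. The quenched law of the walk is $P_\omega$. Let $T_x$ be the hitting time of $x$, and $T^+_\rt:=\inf\{n\ge1:X_n=\rt\}$.

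Put $\psi(t):=\log\E\sum_{i}A_i^t$. Throughout the paper,
\begin{equation}\label{hyp1}
\psi(1)=0,\qquad \mu:=-\E\sum_{i=1}^\nu A_i\log A_i>0 .
\end{equation}
With $\kappa:=\inf\{t>1:\psi(t)=0\}\in(1,\infty]$, we also assume
\begin{equation}\label{hyp2}
\begin{cases}
\E\big(\sum_iA_i\big)^\kappa+\E\sum_iA_i^\kappa\log_+A_i<\infty,&\text{if }\kappa\le3,\\
\E\big(\sum_iA_i\big)^r<\infty\ \text{ for some }r>3,&\text{if }\kappa>3.
\end{cases}
\end{equation}
The walk is then null recurrent \cite{LP,Faraud}. The environment is \emph{non-lattice} if there is no $h>0$ such that almost surely all the $\log A_i$ lie in $h\mathbb Z$.

Let $W(x):=\prod_{\rt<y\le x}A(y)$. The additive martingale $M_k:=\sum_{|x|=k}W(x)$ converges a.s.\ and in $L^1$ to a limit $M$, which is positive $\P^*$-a.s. By Liu \cite[Theorems 2.1 and 2.2]{Liu}, $M\in L^p$ whenever $p>1$, $\psi(p)<0$ and $M_1\in L^p$. Moreover, for $\kappa\le3$ and $y\to\infty$,
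\begin{equation}\label{tail}
\P(M>y)\asymp y^{-\kappa},\qquad\text{and}\qquad \P(M>y)\sim c_M\,y^{-\kappa}\ \text{ in the non-lattice case.}
\end{equation}
We write $m_2:=\E(M^2)$ when $\kappa>2$.

Hu and Shi \cite{HS} showed that $\kappa$ determines the displacement exponent of the walk, and scaling limits were obtained in \cite{AdR,dR}. For the return time, set
$$
r_n:=\begin{cases}n^{-1/\kappa},&\kappa<2,\\ (n\log n)^{-1/2},&\kappa=2,\\ n^{-1/2},&\kappa>2,\end{cases}
\qquad\qquad s_n:=r_n^\kappa\quad(\kappa\le3).
$$
Hu \cite[Theorem 1.1]{Hu} proved that
\begin{equation}\label{hu}
P_\omega(T^+_\rt>n)\asymp r_n,\qquad \P^*\text{-a.s.},
\end{equation}
and found an asymptotic equivalent when $\kappa>2$. Kagan \cite{Kagan} then proved quenched stable limit theorems for the successive return times in non-lattice environments, which amounts to an asymptotic equivalent for $\kappa\le2$ as well. Rousselin \cite{Rousselin} obtained the counterpart of Hu's result for the conductance to level $n$. These are all first-order results. The closest second-order result we know of is due to Chen, Hu and Lin \cite{CHL}. It concerns the conductance in a model with $\kappa=\infty$, under a fourth moment assumption.

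We determine the second term of the tail. Since $T_\rt^+$ is even, it is enough to look at even times. Let $q_n:=\E[P_\omega(T_{\pa\rt}>2n)]$, a deterministic sequence, and define $D_n$ by
\begin{equation}\label{Dn}
P_\omega\big(T^+_\rt>2n\big)=\omega(\rt,\pa\rt)\,\big(M\,q_n+D_n\big),\qquad n\ge1 .
\end{equation}

The statement needs some notation. For $1<\kappa<2$ and $y>0$, put
$$
g(y):=\sum_{j\ge0}\frac{(-1/y)^j}{\Gamma(1+j/\kappa)}-\frac{y}{\Gamma(1-1/\kappa)},\qquad
\m(\mathrm dy):=\frac{|\sin\pi\kappa|}{\pi}\,\frac{\mathrm dy}{y^{\kappa+1}},
$$
$$
a_\kappa:=-\int_0^\infty g\log|g|\d\m,\qquad \sigma_\kappa:=\frac\pi2\int_0^\infty|g|\d\m>0 .
$$
For $\kappa\le3$, let $\tilde A_1,\tilde A_2,\dots$ be i.i.d.\ with $\E h(\tilde A_1)=\E\sum_iA_i^\kappa h(A_i)$, and put
$$
R:=\sum_{k\ge1}(\tilde A_1\cdots\tilde A_k)^{-1},\qquad e_\kappa:=\E\big[(1+R)^{\kappa-1}-R^{\kappa-1}\big].
$$
For $0<a<\kappa-1$ we have $\E\tilde A_1^{-a}=\ee^{\psi(\kappa-a)}<1$, and so $\E R^a<\infty$. Hence $0<e_\kappa<\infty$.

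Finally, if $\xi$ is a function of the environment, let $\xi[x]$ be the same function of the subtree rooted at $x$. If $\xi\in L^p$ for some $p>1$, define
$$
\S\xi:=\sum_{k\ge1}\ \sum_{|x|=k}W(x)\big(\xi[x]-\E\xi\big).
$$
The series converges by \eqref{vBE} below.

\begin{theorem}\label{t:main}
Assume \eqref{hyp1} and \eqref{hyp2}. If $\kappa\le3$, assume that the environment is non-lattice. The following hold under $\P$ as $n\to\infty$.

(i) If $1<\kappa<2$, then jointly with the environment,
$$
nD_n\ \xrightarrow{\rm(law)}\ \frac M\mu\,\big(a_\kappa+\sigma_\kappa\,\mathcal C\big),
$$
where $\mathcal C$ is a standard Cauchy variable independent of the environment.

(ii) If $\kappa=2$, then $nD_n\to M/(2\mu)$ in probability.

(iii) If $2<\kappa<3$, then in probability
$$
\frac{n^{\kappa/2}}{\log n}\,D_n\to c_\kappa\frac M\mu,\qquad
c_\kappa:=\frac{\pi\kappa^2\,c_M\,e_\kappa}{2\,m_2^{\kappa/2}\,|\sin(\pi\kappa)\,\Gamma(1-\kappa/2)|}.
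$$

(iv) If $\kappa=3$, then in probability
$$
\frac{n^{3/2}}{(\log n)^2}\,D_n\to\frac{9\,c_M\,e_3}{16\sqrt\pi\,m_2^{3/2}}\,\frac M\mu .
$$

(v) If $3<\kappa\le\infty$, then with $Y:=\S(M^2)$ and $H:=M^3+2MY-m_2M$,
$$
n^{3/2}D_n\to\frac1{2\sqrt\pi\,m_2^{3/2}}\Big(\frac{\E H}{m_2}\,Y-\S H\Big)\qquad\text{in }L^1 .
$$
\end{theorem}

In (i), the parameters of the Cauchy law depend on $\kappa$ only. Since $\sigma_\kappa>0$, no deterministic sequence used in place of $q_n$ can reduce the error to $o(1/n)$ in probability.

In a fixed environment, the error is sometimes much larger than its typical size. The next theorem says exactly how much larger. It needs no non-lattice assumption.

\begin{theorem}\label{t:as}
Assume \eqref{hyp1}, \eqref{hyp2} and $1<\kappa<3$. For any positive non-decreasing function $f$, $\P^*$-a.s.,
$$
\limsup_{n\to\infty}\frac{|D_n|}{s_nf(n)}=
\begin{cases}0,&\text{if }\sum_n\frac1{nf(n)}<\infty,\\ \infty,&\text{otherwise.}\end{cases}
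$$
\end{theorem}

In particular, the limits in (ii) and (iii) do not hold almost surely. We also obtain the following sharp form of \eqref{hu}.

\begin{corollary}\label{c:main}
Under the assumptions of Theorem \ref{t:as}, $q_n\asymp r_n$, and for every $\eta>0$, $\P^*$-a.s.,
$$
P_\omega\big(T^+_\rt>2n\big)=\omega(\rt,\pa\rt)\,M\,q_n\,\Big(1+O\big(r_n^{\kappa-1}(\log n)^{1+\eta}\big)\Big).
$$
This fails $\P^*$-a.s.\ for $\eta=0$. In the non-lattice case,
\begin{equation}\label{qn}
q_n\sim\begin{cases}
\dfrac1{\Gamma(1-1/\kappa)}\Big(\dfrac{|\sin\pi\kappa|}{\pi\kappa\,c_M\,e_\kappa\,n}\Big)^{1/\kappa},&\kappa<2,\\[2mm]
(\pi c_M\,n\log n)^{-1/2},&\kappa=2,\\
(\pi m_2\,n)^{-1/2},&\kappa>2.
\end{cases}
\end{equation}
\end{corollary}

For $\kappa\le2$, \eqref{hyp2} is the moment assumption of \cite{Hu}. For $\kappa>2$ it is stronger than the second moment used there. For lattice environments with $\kappa\le3$ we do not identify a limit, although for $\kappa<2$ the proof still gives $\P(n|D_n|>z)\le C/z$ for large $n$ and all $z>0$. The limit in (v) can vanish, for instance when $\sum_iA_i=1$ a.s.

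\section{Outline of the proof}

The letter $C$ denotes a constant that may change from line to line. Let $\F_k$ be generated by the weighted tree up to generation $k$. Let $(S_k)$ be the random walk with step law $\E h(S_1)=\E\sum_iA_i\,h(-\log A_i)$, whose drift is $\mu$. The many-to-one formula identifies the law of $(S_j)_{j\le k}$ with that of $(-\log W(y))_{y\le x}$ under the measure $\E\sum_{|x|=k}W(x)(\cdot)$. The expected number of visits of $(S_k)$ to a unit interval is bounded, so for $h\ge0$,
\begin{equation}\label{ren}
\E\sum_{x\ne\rt}W(x)\,h(W(x))=\sum_{k\ge1}\E h(\ee^{-S_k})\le C\sum_{j\in\mathbb Z}\ \sup_{[\ee^j,\ee^{j+1}]}h .
\end{equation}
For $p\in(1,2]$ with $\psi(p)<0$, the von Bahr--Esseen inequality \cite{vBE}, applied given $\F_k$, yields
\begin{equation}\label{vBE}
\E\Big|\sum_{|x|=k}W(x)\big(\xi[x]-\E\xi\big)\Big|^p\le C\ee^{k\psi(p)}\,\E|\xi|^p,\qquad \|\S\xi\|_p\le C\|\xi\|_p .
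\end{equation}

For $n\ge0$ define
$$
\bar\tau_n:=P_\omega(T_{\pa\rt}>2n),\qquad \tau_n:=\sum_{|x|=1}W(x)\,\bar\tau_n[x],\qquad \delta_n:=\bar\tau_n-\tau_n .
$$
Both $\tau_n$ and $\bar\tau_n$ have mean $q_n$. Thus $\E\delta_n=0$, and clearly $|\delta_n|\le1+M_1$.

\begin{fact}\label{f:D}
For $n\ge1$, $D_n=\tau_n-Mq_n=\S\delta_n$.
\end{fact}

\pf{Proof.} The first equality is the Markov property at time $1$. Iterating the relation $\tau_n=\sum_{|x|=1}W(x)(\delta_n[x]+\tau_n[x])$ and using $M=\sum_{|x|=k}W(x)M[x]$, we get
\begin{equation}\label{iter}
D_n=\sum_{1\le|x|\le k}W(x)\,\delta_n[x]+\sum_{|x|=k}W(x)\,D_n[x].
\end{equation}
As $D_n$ is centered, the last sum tends to $0$ by \eqref{vBE}. \qed

This is a version, at fixed time, of the expansion in \cite[Lemma 4.1]{Hu}. The generating functions of \cite{Hu} are, for $0<\varepsilon<1$,
$$
\beta_\varepsilon:=\varepsilon\sum_{n\ge0}(1-\varepsilon)^n\bar\tau_n,\qquad B_\varepsilon:=\varepsilon\sum_{n\ge0}(1-\varepsilon)^n\tau_n .
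$$
Put $b_n:=\E B_{1/n}$. By Fact 2.1 and Proposition 2.2 of \cite{Hu},
\begin{gather}
\beta_\varepsilon=\frac{\varepsilon+B_\varepsilon}{1+B_\varepsilon},\qquad B_\varepsilon=\sum_{|x|=1}W(x)\,\beta_\varepsilon[x],\label{rec}\\
b_n\asymp r_n,\qquad\text{and}\qquad \E B_\varepsilon\sim(\varepsilon/m_2)^{1/2}\ \text{ as $\varepsilon\to0$, if }\kappa>2 .\label{bn}
\end{gather}

Given positive numbers $(w_n)$, we call a sequence $(\xi_n)$ of functions of the environment \emph{$(w_n)$-rare} if $\E|\xi_n|^r=O(w_n)$ for all $r$ in a neighborhood of $1$. The basic example is the indicator of an event of probability $w_n$. Our first proposition shows that $\delta_n$ is rare, up to an explicit term. Put $\zeta_n:=0$ if $\kappa<2$, and otherwise
$$
\zeta_n:=\frac{M^21_{\{b_nM\le1\}}}{\ell_n},\qquad \ell_n:=\E[M^2;\,b_nM\le1].
$$
Put also
\begin{equation}\label{Gn}
G_n(t):=\frac nt\,\E\big[\ee^{it\S\delta_n}-\ee^{it(\S\delta_n+\delta_n)}\big],\qquad t>0 .
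\end{equation}

\begin{proposition}\label{p:delta}
Let $\kappa<3$. For large $N$ and $N\le n<2N$, one can write
\begin{equation}\label{dec}
\delta_n=\xi_{n,N}-\E(\xi_{n,N})\,\zeta_N
\end{equation}
with real $\xi_{n,N}$, in such a way that $\Xi_N:=\max_{N\le n<2N}|\xi_{n,N}|$ is $(s_N)$-rare. In the non-lattice case \eqref{qn} holds and, with $\xi_n:=\xi_{n,n}$:

(i) if $\kappa<2$, then $G_n$ converges locally uniformly to a function $G$ with $\int_0^\infty G(t)\frac{\mathrm dt}t=\sigma_\kappa-ia_\kappa$;

(ii) if $\kappa=2$, then $\E\xi_n\sim-s_n$;

(iii) if $2<\kappa<3$, then $\E\xi_n\sim-\frac2\kappa c_\kappa s_n$.
\end{proposition}

The second proposition is about the operator $\S$ and does not involve the walk.

\begin{proposition}\label{p:sums}
(a) Let $(\delta_n)$ be any real, centered, $(1/n)$-rare sequence. Then $\P(n|\S\delta_n|>z)\le C/z$ for large $n$ and all $z>0$. Suppose that the functions \eqref{Gn} converge locally uniformly to $G$. Then $J:=\int_0^\infty G(t)\frac{\mathrm dt}t$ converges absolutely, and for every $\theta>0$ and every bounded function $V$ of the environment,
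$$
\E\big[V\ee^{i\theta n\S\delta_n}\big]\to\E\big[V\ee^{-\theta JM/\mu}\big].
$$

(b) Let $(\xi_n)$ be real and bounded in $L^p$ for some $p>1$, with $\E|\xi_n|=O(w_n)$ and $w_n\to0$. Put $L_n:=\log(1/w_n)$. Then $\E[|\xi_n|\log_+(|\xi_n|/w_n)]=O(w_nL_n)$, and
$$
\S\xi_n=-\frac M\mu\,\E\Big[\xi_n\log_+\frac{|\xi_n|}{w_n}\Big]+o_\P(w_nL_n).
$$

(c) Let $(\xi_m)$ be nonnegative and $(w_m)$-rare, with $w_m\ge\ee^{-Cm}$. Let $(f_m)$ be positive and non-decreasing, with $\sum1/f_m<\infty$. Put $M^*:=\sup_kM_k$. Then a.s., as $m\to\infty$ and uniformly in $K\ge1$,
$$
\sum_{1\le|x|\le K}W(x)\,\xi_m[x]\le KM^*\,\E\xi_m+o(w_mf_m).
$$
\end{proposition}

We first draw the consequences of these two propositions.

\pf{Proof of Theorem \ref{t:main} (i)--(iii).} Part (i) follows from Fact \ref{f:D}, Proposition \ref{p:delta}(i) and Proposition \ref{p:sums}(a).

Let $2\le\kappa<3$ and $L_n:=\log(1/s_n)\sim\frac\kappa2\log n$. By \eqref{dec}, $D_n=\S\xi_n-\E(\xi_n)\,\S\zeta_n$. Since $(\xi_n)$ is rare,
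$$
\big|\E[\xi_n\log_+(|\xi_n|/s_n)]-L_n\E\xi_n\big|\le\E\big|\xi_n\log|\xi_n|\big|=O(s_n).
$$
So Proposition \ref{p:sums}(b) gives $\S\xi_n=-\frac M\mu L_n\E\xi_n+o_\P(s_nL_n)$. If $\kappa>2$, then $\zeta_n$, and hence $\S\zeta_n$, is bounded in $L^p$ for some $p>1$. This proves (iii).

If $\kappa=2$, then \eqref{tail} gives $\ell_n\sim2c_M\log(1/b_n)$ and $\E[M^2\log_+(M^2);\,b_nM\le1]\sim2c_M\log^2(1/b_n)$. Hence $\E[\zeta_n\log_+\zeta_n]\sim L_n/2$. Applying Proposition \ref{p:sums}(b) to the bounded variables $s_n\zeta_n$, we get $\S\zeta_n=-\frac M{2\mu}L_n+o_\P(L_n)$. Therefore $D_n=\frac M{2\mu}s_nL_n+o_\P(s_nL_n)$, which is (ii). \qed

\pf{Proof of Theorem \ref{t:as}, convergent case.} Put $N:=2^m$ and $f_m:=f(2^m)$. Then $\sum1/f_m<\infty$, so $m=o(f_m)$ by monotonicity. Take $K:=C_0m$, with $C_0$ a large integer. By \eqref{vBE} and the Borel--Cantelli lemma, a.s.\ for all large $m$ and all $n\in[N,2N)$,
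$$
|D_n|\le N^{-2}+\sum_{1\le|x|\le K}W(x)\big(\Xi_N[x]+Cs_N\,\zeta_N[x]\big).
$$
By Proposition \ref{p:sums}(c), the terms $\Xi_N[x]$ contribute $o(s_Nf_m)$. If $\kappa\ge2$, then for large $m$,
$$
\zeta_N\le\frac C{\ell_N}\Big(1+\sum_{j=1}^m4^j1_{\{M>2^j\}}\Big),\qquad \ell_N\asymp\sum_{j=1}^m2^{(2-\kappa)j}.
$$
The indicators $1_{\{M>2^j\}}$ are $(2^{-\kappa j})$-rare. Using Proposition \ref{p:sums}(c) again,
$$
\sum_{1\le|x|\le K}W(x)\,\zeta_N[x]\le\frac C{\ell_N}\Big(KM^*+\sum_{j=1}^m2^{(2-\kappa)j}\big(KM^*+o(f_j)\big)\Big)=o(f_m).
$$
Since $s_n\asymp s_N$ and $f(n)\ge f_m$, the result follows. \qed

Taking $f(n)=\log^2(1+n)$ gives $D_n=o(r_n)$ a.s. With \eqref{hu} and \eqref{bn}, this shows that for $\kappa<3$,
\begin{equation}\label{qorder}
q_n\asymp r_n\asymp b_n .
\end{equation}
Corollary \ref{c:main} follows from \eqref{qorder}, Theorem \ref{t:as} and Proposition \ref{p:delta}.

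Section \ref{s:3} proves Proposition \ref{p:delta} and parts (iv) and (v) of Theorem \ref{t:main}. It extracts coefficients by a contour integral, as in the singularity analysis of Flajolet and Odlyzko \cite{FO}. Section \ref{s:4} proves Proposition \ref{p:sums}. Part (a) uses the linearization of Durrett and Liggett \cite{DL} and the implicit renewal idea of Goldie \cite{Goldie}. Stable fluctuations of index $1$ are also known for the derivative martingale, in the boundary case \cite{MP,BIM}. Section \ref{s:5} proves the divergent case of Theorem \ref{t:as}.

\section{Concave recursions with a complex parameter}\label{s:3}

\subsection{A contour formula}

Let $\K$ be the cone of functions $f(\lambda)=\int_{[0,1]}\frac{\lambda}{1-y+\lambda y}\,\varsigma(\mathrm dy)$, where $\varsigma$ is a finite measure. These are the complete Bernstein functions. Equivalently, they are the holomorphic functions on $\mathbb C\setminus(-\infty,0]$ that are nonnegative on $(0,\infty)$ and satisfy $\operatorname{Im}f\ge0$ on the upper half-plane \cite[Theorem 6.2]{SSV}. So $\K$ is stable under dilations of $\lambda$ and under $f\mapsto\Phi_r(f)$, where
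$$
\Phi_r(v):=\frac v{1+rv},\qquad r\ge0 .
$$
We give $\K$ the topology of locally uniform convergence. The sets $\{f(1)\le C\}$ are compact, because $f(1)$ is the mass of $\varsigma$. Since $\arg f(\lambda)$ lies between $0$ and $\arg\lambda$, on the sector $\mathscr D:=\{|\arg\lambda|<5\pi/6\}$ we have
\begin{equation}\label{sector}
|f(\lambda)|\le4\max(1,|\lambda|)\,f(1),\qquad |1+f(\lambda)|\ge\tfrac14\big(1+|f(\lambda)|\big).
\end{equation}

The transition kernel $Q$ of the walk killed at $\pa\rt$ is a self-adjoint contraction, and $P_\omega(T_{\pa\rt}=2k+1)=\omega(\rt,\pa\rt)\,Q^{2k}(\rt,\rt)$. By the spectral theorem and recurrence, $\bar\tau_n=\int y^n\varsigma(\mathrm dy)$ for a probability measure $\varsigma$ on $[0,1)$. Hence $\varepsilon\mapsto\beta_\varepsilon$ and $\varepsilon\mapsto B_\varepsilon$ extend to elements of $\K$, and \eqref{rec} remains true for complex $\varepsilon$.

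Fix a large integer $N$, and define
$$
B(\lambda):=B_{\lambda/N},\qquad \gamma_N:=\frac{\E B}{b_N}\in\K,\qquad u:=b_NM,\qquad U:=u+B(1),
$$
$$
v:=\gamma_Nu,\qquad Z:=B-v,\qquad \Delta(\lambda):=\beta_{\lambda/N}-B(\lambda)-\frac\lambda N .
$$
By \eqref{rec} and the argument of Fact \ref{f:D},
\begin{equation}\label{Delta}
\Delta=-\frac{B(B+\lambda/N)}{1+B},\qquad \E\Delta=-\frac\lambda N,\qquad Z=\S\Delta .
\end{equation}
For $\kappa\ge2$ we also use
\begin{equation}\label{rho}
\rho:=\Delta+v^2=\frac{-Z(B+v)+v^2B-\lambda B/N}{1+B},\qquad \rho^\circ:=\Delta+v^21_{\{u\le1\}}.
\end{equation}
Write $X\lesssim X'$ if $X\le C(1+|\lambda|)^CX'$ for all $\lambda\in\mathscr D$ and all large $N$. By \eqref{sector}, $|B|+|v|\lesssim U$. Treating $U\le1$ and $U>1$ separately, we get
\begin{equation}\label{bounds}
\begin{aligned}
|\Delta|&\lesssim U\wedge U^2+U/N,\\
|\rho|&\lesssim(U\wedge1)|Z|+U^2\wedge U^3+U/N,\\
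|\rho^\circ|&\lesssim U|Z|1_{\{U\le1\}}+U\wedge U^3+U/N .
\end{aligned}
\end{equation}

Let $\mathscr C$ be the contour made of the two rays $\{|\lambda|\ge1,\ \arg\lambda=\pm3\pi/4\}$ and the arc of the unit circle that joins them through $1$, oriented upward. For $N\le n<2N$ put
$$
\Lambda_{n,N}F:=\frac1{2\pi i}\int_{\mathscr C}F(\lambda)\Big(1-\frac\lambda N\Big)^{-n-1}\frac{\mathrm d\lambda}\lambda,\qquad
\Lambda F:=\frac1{2\pi i}\int_{\mathscr C}F(\lambda)\,\ee^\lambda\,\frac{\mathrm d\lambda}\lambda .
$$
On the rays, $|1-\lambda/N|\ge1+|\lambda|/(2N)$. So for each $j\geq2$ and all $N\ge j$, we have $|1-\lambda/N|^{-n-1}\le C_j|\lambda|^{-j}$ on $\mathscr C$. This absorbs the powers of $|\lambda|$ hidden in $\lesssim$, and it gives dominated convergence of $\Lambda_{N,N}$ to $\Lambda$. By Cauchy's formula, $\Lambda_{n,N}B=\tau_n$, $\Lambda_{n,N}(\beta_{\lambda/N})=\bar\tau_n$ and $\Lambda_{n,N}(\lambda)=0$. Therefore
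\begin{equation}\label{cauchy}
q_n=b_N\,\Lambda_{n,N}\gamma_N,\qquad D_n=\Lambda_{n,N}Z,\qquad \delta_n=\Lambda_{n,N}\Delta .
\end{equation}
Hankel's formula reads $\Lambda(\lambda^a)=1/\Gamma(1-a)$. In particular $\Lambda(\lambda)=0$ and $\Lambda(\lambda\log\lambda)=-1$.

\subsection{The large values of $B$}

The convex comparison in the next lemma is due to Hu and Shi \cite{HS} and Hu \cite[Lemma 3.3]{Hu}. We prove it in the form we need.

\begin{lemma}\label{l:mom}
The variable $B(1)/b_N$ is smaller than $M$ in the convex order. If $\kappa\le3$, then for $y>0$ and $0\le a<\kappa<a'$,
\begin{equation}\label{U}
\P(U>y)\le Cs_Ny^{-\kappa},\qquad \E\big(U^a\wedge U^{a'}\big)\le Cs_N ,
\end{equation}
and for $p\in I_\kappa:=\big(\max(1,\kappa/2),\min(\kappa,2)\big)$,
\begin{equation}\label{Zp}
\E|Z|^p\lesssim s_N .
\end{equation}
\end{lemma}

\pf{Proof.} Let $\varphi(x):=(N^{-1}+x)/(1+x)$, and write $\langle\xi\rangle:=\xi/\E\xi$ for $\xi\ge0$. The function $\varphi$ increases, while $\varphi(x)/x$ decreases. So the quantile functions of $\langle\varphi(\xi)\rangle$ and $\langle\xi\rangle$ cross once, and the first variable is smaller than the second in the convex order. This order is preserved by independent sums and by mixtures.

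Start the recursion $\xi\mapsto\sum_{|x|=1}W(x)\varphi(\xi[x])$ from $\xi=1$. By induction, the normalized $k$-th iterate is smaller than $M_k$, and hence than $M$, in the convex order. The recursion is a strict contraction in $L^1$, so the iterates converge to $B(1)$. This proves the first claim.

By \eqref{tail}, $\E(B(1)/b_N-y)_+\le Cy^{1-\kappa}$, which gives \eqref{U}. For $p\in I_\kappa$ we have $N^{-p}=o(s_N)$. So $\E|\Delta|^p\lesssim s_N$ by \eqref{bounds}, and \eqref{Zp} follows from \eqref{Delta} and \eqref{vBE}. \qed

The next lemma describes the whole function $B$ on the event that $M$ has order $1/b_N$. There, $B$ behaves like the conductance $v$ placed in series with an independent resistance $R$. Let $\mathscr E:=(\mathbb R_+\times\K)\setminus\{(0,0)\}$, which is locally compact, and put
$$
\Pi_N:=\frac{1}{c_Mb_N^\kappa}\,\P\big((u,B)\in\cdot\,\big)\quad\text{on }\mathscr E .
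$$

\begin{lemma}\label{l:Pi}
Let $\kappa\le3$ and let the environment be non-lattice. Along any subsequence on which $\gamma_N$ converges to some $\gamma$, the measures $\Pi_N$ converge vaguely to the image of $\kappa u^{-\kappa-1}\mathrm du\otimes\P(R\in\mathrm dr)$ under $(u,r)\mapsto(u,\Phi_r(\gamma u))$.
\end{lemma}

\pf{Proof.} Fix $p\in I_\kappa$. By \eqref{U}, the sequence is vaguely relatively compact and no mass escapes to infinity. Let $\Pi(\mathrm du,\mathrm df)$ be a limit point. By \eqref{tail}, \eqref{Zp} and Fatou's lemma,
\begin{equation}\label{Pi1}
\Pi(u>y)=y^{-\kappa},\qquad \int|f(\lambda)-\gamma(\lambda)u|^p\d\Pi<\infty\quad(\lambda>0).
\end{equation}

\emph{Step 1: $\Pi(u=0)=0$.} Since $\Delta(1)\le0$, the first $k$ generations contribute at most $(M_1+\dots+M_k)/N$ to $Z(1)=\S\Delta(1)$. Using \eqref{vBE} for the other generations, we get
$$
\P(Z(1)>y)\le Cy^{-p}\big(k^pN^{-p}+\ee^{k\psi(p)}s_N\big).
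$$
Divide by $s_N$, let $N\to\infty$, and then let $k\to\infty$. We find that $f(1)\le u$ holds $\Pi$-a.e. As $f(1)=0$ forces $f=0$, the claim follows.

\emph{Step 2: invariance.} Define $\mathcal T\Pi(F):=\E\sum_i\int F(A_iu,A_i\Phi_1(f))\d\Pi$. Let $F\ge0$ be continuous with compact support, and condition on $\F_1$. The events
$$
\{U[x]>\eta,\ \ U[y]\le\eta\text{ for every other child $y$ of the root}\},\qquad|x|=1,
$$
are disjoint. On the event indexed by $x$, the contribution of the other children to $(u,B)$ is independent of the subtree at $x$ and tends to $0$ in probability. By \eqref{rec},
$$
\liminf_N\frac{\E[F(u,B)\mid\F_1]}{c_Mb_N^\kappa}\ge\sum_i\int_{\{u+f(1)>\eta\}}F\big(A_iu,A_i\Phi_1(f)\big)\d\Pi .
$$
Letting $\eta\to0$ and using Fatou's lemma, we get $\Pi\ge\mathcal T\Pi$. Both measures give mass $y^{-\kappa}$ to $\{u>y\}$, because $\psi(\kappa)=0$. Hence $\Pi=\mathcal T\Pi$.

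\emph{Step 3: identification.} Put $R(x):=\sum_{\rt<y\le x}1/W(y)$. Iterating Step 2,
$$
\Pi(F)=\E\sum_{|x|=k}\int F\big(W(x)u,\ \Phi_{R(x)}(W(x)f)\big)\d\Pi .
$$
Take for $F$ a bounded Lipschitz function of $u,f(\lambda_1),\dots,f(\lambda_d)$, where $\lambda_j>0$, that vanishes for $u\le y$. The maps $\Phi_r$ are $1$-Lipschitz on $\mathbb R_+$. So replacing $f$ by $\gamma u$ changes the right-hand side by at most
$$
C\,\E\sum_{|x|=k}\int1_{\{W(x)u>y\}}\,W(x)\max_j|f(\lambda_j)-\gamma(\lambda_j)u|\d\Pi\le C\,y^{-\kappa(1-1/p)}\,\ee^{k\psi(p)/p},
$$
by H\"older's inequality and \eqref{Pi1}. After this replacement and a change of variable, the right-hand side becomes $\E\int F(u,\Phi_{R_k}(\gamma u))\,\kappa u^{-\kappa-1}\mathrm du$, where $R_k$ is the $k$-th partial sum of $R$. Now let $k\to\infty$. Such functions $F$ determine $\Pi$. \qed

\subsection{Proof of Proposition \ref{p:delta}}

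Set $\xi_{n,N}:=\Lambda_{n,N}\Delta$ if $\kappa<2$, and $\xi_{n,N}:=\Lambda_{n,N}\rho^\circ$ if $\kappa\ge2$. In the second case $\xi_{n,N}-\delta_n$ is a deterministic multiple of $\zeta_N$. Since $\E\delta_n=0$ and $\E\zeta_N=1$, this gives \eqref{dec}.

We check rareness term by term in \eqref{bounds}, for $r$ close to $1$. The terms $U\wedge U^2$ (when $\kappa<2$) and $U\wedge U^3$ are covered by \eqref{U}. Next, $\E(U/N)^r\le C(b_N/N)^r=o(s_N)$, because $\kappa<3$.

For the remaining term, let $Z^*:=\int_{\mathscr C}|Z(\lambda)||\lambda|^{-j}|\mathrm d\lambda|$ with $j$ large. Since $\kappa<3$, we can choose $p\in I_\kappa$ with $1/p+1/\kappa>1$. The exponent $p'$ defined by $1/r=1/p+1/p'$ then exceeds $\kappa$. By H\"older's inequality, \eqref{U} and \eqref{Zp},
$$
\E\big[(UZ^*)^r;\,U\le\eta\big]\le Cs_N\,\eta^{r(1-\kappa/p')},\qquad\eta\le1 .
$$
Hence $\Xi_N$ is $(s_N)$-rare. The same estimates give
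\begin{equation}\label{UI}
\lim_{\eta\to0}\limsup_N\ s_N^{-1}\,\E\big[\Xi_N;\ U\notin[\eta,1/\eta]\big]=0 .
\end{equation}
They also give \eqref{UI} for $|\Delta(\lambda)|$ when $\kappa<2$, and for $|\rho^\circ(\lambda)|$ when $\kappa\ge2$, at each fixed $\lambda$.

From now on the environment is non-lattice and $n=N$. The variables $\Delta(\lambda)$, $\rho^\circ(\lambda)$, $\delta_n$ and $D_n$ are functions of $(u,B)$. When $\gamma_n$ converges, these functions converge uniformly on compact subsets of $\mathscr E$, and their limits are continuous outside $\{u=1\}$. So \eqref{UI} allows us to compute the limits below with Lemma \ref{l:Pi}. We shall use $f^2/(1+f)=f-\Phi_1(f)$, the rule $\Phi_1\circ\Phi_r=\Phi_{r+1}$, and the beta integrals
\begin{equation}\label{beta}
\frac{\pi\,r^{\kappa-1}}{|\sin\pi\kappa|}=
\begin{cases}\int_0^\infty\big(y-\Phi_r(y)\big)\,y^{-\kappa-1}\mathrm dy,&1<\kappa<2,\\[1mm]
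\int_0^\infty\big(\Phi_r(y)-y+ry^2\big)\,y^{-\kappa-1}\mathrm dy,&2<\kappa<3.\end{cases}
\end{equation}

\pf{The case $\kappa<2$.} Along a subsequence on which $\gamma_n\to\gamma$, the identity $\E\Delta=-\lambda/n$ gives, for $\lambda>0$,
$$
\frac{\lambda}{n\,c_Mb_n^\kappa}\to\E\int_0^\infty(\Phi_R-\Phi_{R+1})(\gamma(\lambda)u)\,\frac{\kappa\d u}{u^{\kappa+1}}=\frac{\pi\kappa\,e_\kappa}{|\sin\pi\kappa|}\,\gamma(\lambda)^\kappa .
$$
As $\gamma(1)=1$, this forces $\gamma(\lambda)=\lambda^{1/\kappa}$. By compactness the convergence holds along the whole sequence. Then \eqref{qn} follows from \eqref{cauchy} and Hankel's formula.

The contour representation of the Mittag-Leffler function gives $g(y)=\Lambda(\Phi_1(y\gamma)-y\gamma)$. Hence $|g(y)|\le C(y\wedge y^2)$ by \eqref{sector}. By \eqref{beta} and analytic continuation,
\begin{equation}\label{mean0}
\int g\d\m=\Lambda(-\gamma^\kappa)=\Lambda(-\lambda)=0 .
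\end{equation}
This cancellation is the reason why the limit law is symmetric about its center.

Put $\chi(t):=\int(1-\ee^{itg})\d\m$. By \eqref{mean0}, $|\chi(t)|\le C\min(t^{1+\eta},t^{1-\eta})$ for some $\eta\in(0,\kappa-1)$. Under the limit measure of Lemma \ref{l:Pi}, $D_n$ becomes $g(Ru)/R$ and $D_n+\delta_n$ becomes $g((R+1)u)/(R+1)$. The integrand in \eqref{Gn} is bounded by $t|\delta_n|$. So, locally uniformly in $t$,
$$
G_n(t)\to G(t):=\frac1{e_\kappa t}\,\E\Big[(R+1)^\kappa\chi\Big(\frac t{R+1}\Big)-R^\kappa\chi\Big(\frac tR\Big)\Big].
$$
Let $J(T):=\int_0^T\chi(t)\,t^{-2}\mathrm dt$. Since $\E R^{\kappa-1-\eta}<\infty$, Fubini's theorem gives
$$
e_\kappa\int_0^TG(t)\frac{\mathrm dt}t=\E\Big[\big((R+1)^{\kappa-1}-R^{\kappa-1}\big)J\Big(\frac T{R+1}\Big)\Big]-\E\Big[R^{\kappa-1}\int_{T/(R+1)}^{T/R}\frac{\chi(t)}{t^2}\d t\Big].
$$
The variable in the last expectation is bounded by $CR^{\kappa-1}\log(1+1/R)\le C$, and it tends to $0$ as $T\to\infty$. Hence $\int_0^\infty G(t)\,\mathrm dt/t=J(\infty)$.

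For real $y$ we have, with an absolute constant $c$ \cite[Lemma 14.11]{Sato},
$$
\int_0^\infty\big(1-\ee^{ity}+ity1_{\{t\le1\}}\big)\frac{\mathrm dt}{t^2}=\frac\pi2|y|+iy\log|y|+icy .
$$
The integral of the modulus is at most $C|y|(1+|\log|y||)$. We may therefore take $y=g$ and integrate against $\m$. By \eqref{mean0}, $J(\infty)=\sigma_\kappa-ia_\kappa$.

\pf{The case $2\le\kappa<3$.} We have $\E\rho^\circ=\gamma_n^2b_n^2\ell_n-\lambda/n$ and $|\E\rho^\circ|\lesssim s_n=o(1/n)$. So $nb_n^2\ell_n\to1$ and $\gamma_n\to\sqrt\lambda$. Here $\ell_n\sim c_M\log n$ if $\kappa=2$, and $\ell_n\to m_2$ otherwise. This gives \eqref{qn}.

For $\lambda>0$, Lemma \ref{l:Pi} and the substitution $y=\sqrt\lambda\,u$ give
$$
\frac{\E\rho^\circ(\lambda)}{c_Mb_n^\kappa}\to h(\lambda):=\lambda^{\kappa/2}\,\E\int_0^\infty\big[y^21_{\{y\le\sqrt\lambda\}}-\Phi_R(y)+\Phi_{R+1}(y)\big]\frac{\kappa\d y}{y^{\kappa+1}} .
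$$
If $\kappa=2$, then $h(\lambda)=h(1)\lambda+\lambda\log\lambda$. If $\kappa>2$, then by \eqref{beta},
$$
h(\lambda)=\frac{\pi\kappa\,e_\kappa}{|\sin\pi\kappa|}\,\lambda^{\kappa/2}-\frac{\kappa}{\kappa-2}\,\lambda .
$$
By Vitali's theorem the convergence extends to $\mathscr D$. Hence $\E\xi_n\sim c_Mb_n^\kappa\,\Lambda h$, and Hankel's formula gives (ii) and (iii). \qed

\subsection{Proof of Theorem \ref{t:main} (iv) and (v)}

Take $n=N$ and write $b:=b_n$. By \eqref{bn}, $nb^2\to1/m_2$ and $\gamma_n\to\sqrt\lambda$. With $Y=\S(M^2)$, we get from \eqref{Delta} and \eqref{rho}
\begin{equation}\label{Z2}
\tilde Z:=Z+\gamma_n^2b^2Y=\S\rho .
\end{equation}

\pf{Proof of (v).} Choose $r\in(3,\min(\kappa,4))$ with $M_1\in L^r$. By the convex order, $\|U\|_r\le Cb$. Then \eqref{bounds} and \eqref{vBE} give in turn
$$
\|Z\|_{r/2}\lesssim b^2,\qquad\|\rho\|_{r/3}\lesssim b^3,\qquad\|\tilde Z\|_{r/3}\lesssim b^3 .
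$$
Thus $B/b\to\sqrt\lambda\,M$ and $Z/b^2\to-\lambda Y$ in probability. By \eqref{rho}, $\rho/b^3\to\lambda^{3/2}H$ in probability, and hence in $L^p$ for $1<p<r/3$. So $\xi_n':=\Lambda_{n,n}\rho$ satisfies
$$
\xi'_n/b^3\to H/\Gamma(-1/2)=-H/(2\sqrt\pi)\qquad\text{in }L^p .
$$
As in \eqref{dec}, $\delta_n=\xi_n'-\E(\xi'_n)M^2/m_2$. Applying $\S$ and using \eqref{vBE} finishes the proof. \qed

\pf{Proof of (iv).} Here $s_n\asymp b^3$. Fix $p\in(1,3/2)$, and let $p'>3$ be its conjugate exponent. We use \eqref{bounds}, \eqref{U} and H\"older's inequality, together with \eqref{Zp} for an exponent slightly above $3/2$. This gives $\E|\rho|^p\lesssim s_n$. By \eqref{Z2} and H\"older's inequality,
\begin{equation}\label{Z3}
\E|\tilde Z|^p\lesssim s_n,\qquad \E\big[u|\tilde Z|;\,u\le\eta\big]\lesssim s_n\,\eta^{1-3/p'} .
\end{equation}
Let $H_0:=M^3+2MY$. From \eqref{rho},
$$
\rho-\gamma_n^3b^3H_0=-2v\tilde Z+\frac{-Z^2+Zv(2B+v)-v^3B-\lambda B/n}{1+B}.
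$$
On $\{u\le1\}$, the modulus of the right-hand side is
$$
\lesssim u|\tilde Z|+|Z|^{7/4}+(U\wedge1)^2|Z|+(U\wedge1)^4+U/n .
$$
On that event each term has expectation $\lesssim s_n$, by \eqref{Z3}, Lemma \ref{l:mom} and H\"older's inequality. Also $\E[|\rho^\circ|;\,u>1]\lesssim s_n$. Therefore $\xi_n:=\Lambda_{n,n}\rho^\circ$, for which \eqref{dec} still holds, satisfies
\begin{equation}\label{xi3}
\xi_n=\theta_nV_n+V_n',\qquad V_n:=b^3H_01_{\{u\le1\}},\qquad\theta_n\to-\frac1{2\sqrt\pi},\qquad\E|V'_n|=O(s_n),
\end{equation}
with $\theta_n$ deterministic. The variables $\xi_n$, $V_n$, $V_n'$ and $\zeta_n$ are bounded in $L^p$.

Let $\Omega_y:=\{y<M\le\ee y\}$. We claim that, as $y\to\infty$,
\begin{equation}\label{H0}
\E\big[|H_0/M^3|^p;\,\Omega_y\big]=O(y^{-3}),\qquad\E[H_0;\,\Omega_y]\to3c_M(1+2\E R)=3c_Me_3 .
\end{equation}
Given $\eta>0$, choose $n=n(y)$ so that $by\to\eta$, and take $\lambda=1$. Then $b^2Y=\tilde Z-Z$ and $|Z|\le U$. With $\eta=1$, the first claim follows from \eqref{Z3} and \eqref{U}. By \eqref{Z3} and Lemma \ref{l:Pi},
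$$
\E[MY;\,\Omega_y]=b^{-3}\,\E[u(\tilde Z-Z);\,\Omega_y]=3c_M\,\E\int_\eta^{\ee\eta}\frac R{1+Ru}\,\frac{\mathrm du}u+O(\eta^{1-3/p'})+o(1).
$$
Letting $\eta\to0$, we get $\E[MY;\Omega_y]\to3c_M\E R$. Since $\E[M^3;\Omega_y]\to3c_M$, this proves \eqref{H0}.

By \eqref{H0} and the inequality $x|\log x|\le C(1+x^p)$,
$$
\E[|H_0|;\,\Omega_y]=O(1),\qquad\E[H_0\log_+|H_0|;\,\Omega_y]\sim9c_Me_3\log y .
$$
Sum over $y=\ee^{-j}/b$ for $1\le j\le\log(1/b)$, and put $w_n:=s_n\log n$. Since $\log(1/b)\sim\frac12\log n$,
$$
\E|V_n|=O(w_n),\qquad\E\big[V_n\log_+(|V_n|/w_n)\big]\sim\tfrac98\,c_Me_3\,b^3\log^2n .
$$
Proposition \ref{p:sums}(b) now gives $\S V_n/(b^3\log^2n)\to-\frac98c_Me_3M/\mu$ in probability, and $\S V'_n=O_\P(s_n\log n)$. Finally $\E(\xi_n)\,\S\zeta_n=O_\P(s_n\log n)$. We conclude by \eqref{dec} and \eqref{xi3}. \qed

\section{Proof of Proposition \ref{p:sums}}\label{s:4}

In this section $p=1+\eta$, where $\eta>0$ is small enough that $\psi(p)<0$, $M_1\in L^p$, and the assumed moment bounds apply.

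\pf{Proof of (a).} Write $D_n:=\S\delta_n$. Let $\phi_n$ and $\tilde\phi_n$ be the characteristic functions of $D_n$ and $D_n+\delta_n$, so that $\phi_n(t)=\E\prod_i\tilde\phi_n(A_it)$. Put $h_n(t):=\frac nt(1-\phi_n(t))$. Then $\frac nt(1-\tilde\phi_n(t))=h_n(t)+G_n(t)$.

Both $D_n$ and $D_n+\delta_n$ are centered, with $p$-th moment $O(1/n)$. Also $|\phi_n(t)-\tilde\phi_n(t)|\le2\E|t\delta_n|^{1-\eta}$. Hence
\begin{equation}\label{hG}
|h_n(t)|\le Ct^\eta,\qquad|G_n(t)|\le C\min(t^\eta,t^{-\eta}).
\end{equation}
For complex numbers $z_i$ in the unit disk,
$$
\Big|1-\prod z_i\Big|\le\sum|1-z_i|,\qquad\Big|1-\prod z_i-\sum(1-z_i)\Big|\le C\Big(\sum|1-z_i|\Big)^p .
$$
The first inequality gives $|h_n(t)|\le\E(|h_n|+|G_n|)(t\ee^{-S_1})$. We iterate it. By \eqref{hG}, $\E|h_n(t\ee^{-S_k})|\le Ct^\eta\ee^{k\psi(p)}\to0$. So \eqref{ren} yields $\sup_{n,t}|h_n(t)|<\infty$. The tail bound in (a) follows from the usual truncation inequality for characteristic functions.

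The second inequality now gives $h_n(t)=\E(h_n+G_n)(t\ee^{-S_1})+O((t/n)^\eta)$. Iterating again,
$$
h_n(t)=\sum_{k\ge1}\E G_n(t\ee^{-S_k})+O\big((t/n)^\eta\big).
$$
By \eqref{ren} and \eqref{hG}, replacing $G_n$ by $G$ changes the sum by $o(1)$, uniformly in $t$. The function $y\mapsto G(\ee^y)$ is continuous and $O(\ee^{-\eta|y|})$, so it is directly Riemann integrable. In the non-lattice case, the key renewal theorem on the line \cite[Chapter XI]{Feller} shows that $\sum_k\E G(t\ee^{-S_k})\to J/\mu$ as $t\to\infty$. (The convergence statement in (a) is asserted, and used, only in this case.) Taking $t=n\theta$, we get
$$
\limsup_n|1-\phi_n(n\theta)-\theta J/\mu|\le C\theta^p,\qquad\theta>0 .
$$
This forces $\operatorname{Re}J\ge0$, and so $\limsup_n|\phi_n(n\theta)-\ee^{-\theta J/\mu}|\le C\theta^p$.

Fix $k$. Since $\E|n\delta_n|^{1-\eta}\to0$, the first sum in \eqref{iter} is $o_\P(1/n)$. Given $\F_k$, the second sum has characteristic function $\prod_{|x|=k}\phi_n(tW(x))$. So if $V$ is $\F_j$-measurable with $|V|\le1$, then for all $k\ge j$,
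$$
\limsup_n\big|\E[V\ee^{i\theta nD_n}]-\E[V\ee^{-\theta JM_k/\mu}]\big|\le C\theta^p\,\ee^{k\psi(p)} .
$$
Let $k\to\infty$. A general $V$ is handled by approximation in $L^1$. \qed

Parts (b) and (c) use the same truncation. Given $\xi$ and $z>0$, put
$$
Y_x:=W(x)\,\xi[x]\,1_{\{W(x)|\xi[x]|\le z\}},\qquad\bar Y_x:=Y_x-\E(Y_x\mid\F_{|x|}).
$$
By \eqref{ren},
\begin{equation}\label{trunc}
\P\big(\exists\,x\neq\rt:\ W(x)|\xi[x]|>z\big)\le\frac{C\,\E|\xi|}z,\qquad\E\sum_{x\ne\rt}Y_x^2\le Cz\,\E|\xi| .
\end{equation}
The variables $\bar Y_x$ and $\bar Y_y$ are orthogonal when $x\ne y$ and neither is an ancestor of the other.

\pf{Proof of (b).} We drop the index $n$. The first claim follows by splitting the expectation at $|\xi|=w^{-a}$, with $a$ large.

Take $z:=w\sqrt L$ and $K:=\lceil C_0L\rceil$, with $C_0$ large. By \eqref{vBE}, the generations after $K$ contribute $O_\P(w)$ to $\S\xi$. By \eqref{trunc}, the truncation has no effect, with probability tending to $1$. By orthogonality within each generation, $\sum_{1\le|x|\le K}\bar Y_x$ has $L^2$ norm at most $(CKzw)^{1/2}=o(wL)$.

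Let $\xi'$ be an independent copy of $\xi$, and let $\E'$ integrate over $\xi'$ only. We have shown that
$$
\S\xi=-\sum_{1\le|x|\le K}W(x)\,\E'\big[\xi';\,W(x)|\xi'|>z\big]+o_\P(wL).
$$
Extending the sum to all generations costs at most $Cz^{-\eta}\ee^{K\psi(p)}=O(w)$ in $L^1$. The extended sum equals $\E'[\xi'\,\mathcal N(\log(|\xi'|/z))]$, where
$$
\mathcal N(y):=\sum_{x\ne\rt}W(x)1_{\{W(x)>\ee^{-y}\}} .
$$
By the law of large numbers and the bound $\P(S_k<y)\le\ee^{\eta y+k\psi(p)}$, as $y\to\infty$,
$$
\E\Big|\mathcal N(y)-\sum_{1\le k\le y/\mu}M_k\Big|\le\sum_{k\le y/\mu}\P(S_k\ge y)+\sum_{k>y/\mu}\P(S_k<y)=o(y).
$$
Also $\E\mathcal N(y)$ is finite and non-decreasing, and $M_k\to M$ in $L^1$. So for each $\epsilon>0$ and all real $y$,
$$
\E|\mathcal N(y)-My_+/\mu|\le\epsilon y_++C_\epsilon .
$$
With the first claim, this gives $\S\xi=-\frac M\mu\E[\xi\log_+(|\xi|/z)]+o_\P(wL)$. Replacing $z$ by $w$ costs $O_\P(w\log L)$. \qed

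\pf{Proof of (c).} Take $z:=w_mf_m$. For $r\in\{1+\eta,\,1-3\eta\}$,
$$
\E(\bar Y_x^2\mid\F_{|x|})\le Cw_mz^2\,(W(x)/z)^r .
$$
Sum $\bar Y_y$ over the descendants $y$ of $x$ at distance $d\ge0$. By orthogonality, the second moment of this sum given $\F_{|x|}$ is at most $Cw_mz^2(W(x)/z)^{1+\eta}\ee^{d\psi(p)}$. The Cauchy--Schwarz inequality and \eqref{ren} then give, for every $K$,
$$
\E\Big(\sum_{1\le|x|\le K}\bar Y_x\Big)^2\le Cw_mz^2\sum_{d\ge0}\ee^{d\psi(p)/2}\ \E\sum_{x\ne\rt}\Big(\frac{W(x)}z\Big)^{1+\eta}\wedge\Big(\frac{W(x)}z\Big)^{1-\eta}\le Cw_mz .
$$
Since $\sum1/f_m<\infty$, Chebyshev's inequality, \eqref{trunc} and the Borel--Cantelli lemma show that for each integer $C_0$, a.s.,
$$
\sum_{1\le|x|\le C_0m}W(x)\,\xi_m[x]\le C_0mM^*\,\E\xi_m+o(w_mf_m)=o(w_mf_m).
$$
If $C_0$ is large, then by \eqref{vBE},
$$
\E\sum_{k>C_0m}\Big|\sum_{|x|=k}W(x)\,\xi_m[x]-M_k\,\E\xi_m\Big|\le C\ee^{-m}w_m .
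$$
So this last series is a.s.\ $o(w_m)$, and (c) follows. \qed

\section{Proof of Theorem \ref{t:as}: the divergent case}\label{s:5}

The idea is to plant a subtree with a large martingale limit. This raises $M$ but has a bounded effect on the walk.

Let $\omega'$ be obtained from $\omega$ by replacing the subtree at $x\ne\rt$, keeping $A(x)$. The two walks can be coupled until they hit $x$. The edge above $x$ has conductance $W(x)$, so $P_\omega(T_x<T_\rt^+)\le\omega(\rt,\pa\rt)\,W(x)$. Hence $|\tau'_n-\tau_n|\le W(x)$. Since $M'-M=W(x)(M'[x]-M[x])$,
\begin{equation}\label{surgery}
D_n-D_n'\ge W(x)\,\big(q_n(M'[x]-M[x])-1\big).
\end{equation}

Put $n_m:=2^m$ and $f_m:=f(n_m)$, so that $\sum1/f_m=\infty$. We may assume $f_m\to\infty$. Fix $K>0$ and let
$$
\Omega:=\big\{|D_{n_m}|\le Ks_{n_m}f_m\ \text{ for all }m\ge1\big\}.
$$
It is enough to show that $\alpha:=\E[M;\Omega]$ is zero. Suppose that $\alpha>0$.

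\pf{Choice of the constants.} The overshoots of $(S_k)$ above positive levels form a tight family. Choose $C_0>1$ so that $\E[M;M>C_0]\le\alpha/8$, and so that each overshoot exceeds $\log C_0$ with probability at most $\alpha/8$. By \eqref{tail}, choose $C_1$ so that $\P(y<M\le C_1y)\asymp y^{-\kappa}$. Put
$$
\varrho_m:=3Ks_{n_m}f_m,\qquad y_m:=C_0+2/q_{n_m}.
$$
By \eqref{qorder}, $y_m^{-\kappa}/\varrho_m\asymp1/f_m$ and $\varrho_my_m\asymp r_{n_m}^{\kappa-1}f_m$.

Let $\eta:=(\kappa-1)/4$ and $I:=\{m:\ f_m\le2^{\eta(m-l)}f_l\text{ for all }l\le m\}$. By induction, each $m$ admits some $l\in I$ with $l\le m$ and $1/f_m\le2^{-\eta(m-l)}/f_l$. Therefore $\sum_{m\in I}1/f_m=\infty$. Note also that $r_{n_m}\le C2^{-(m-l)/2}r_{n_l}$ for $l\le m$. Restricting $I$ to a suitable residue class modulo a large integer, we keep the divergence and obtain
\begin{equation}\label{sep}
\varrho_m\le\varrho_l/2,\qquad C_0C_1\,\varrho_my_m\le\varrho_ly_l/2\qquad(l<m\text{ in }I).
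\end{equation}

For large $m\in I$, define the antichain
$$
\L_m:=\{x:\ \varrho_m\le W(x)\le C_0\varrho_m,\ \ W(y)>C_0\varrho_m\text{ for all }y<x\}.
$$
Then $\E\#\L_m\le1/\varrho_m$. For a finite set $I'\subset I$, let $\Omega_1$ be the event that $M[x]\le y_m/2$ for all $m\in I'$ and all $x\in\L_m$. We have $\P(\Omega_1^c)\le C\sum_{I'}1/f_m$. So we can fix $\beta>0$ such that $\E[M;\Omega_1^c]\le\alpha/8$ whenever $\sum_{I'}1/f_m\le2\beta$.

Now let $\epsilon>0$. Choose $k\geq1$ and $\Omega_2\in\F_k$ such that $\P(\Omega_2\setminus\Omega)\le\epsilon$ and $\E[M;\Omega\setminus\Omega_2]\le\alpha/8$. Put
$$
\L_m':=\{x\in\L_m:\ |x|\ge k,\ M[x]\le C_0\}.
$$
We have $\sum_{x\in\L'_m}W(x)M[x]\le M$. By the many-to-one formula and the choice of $C_0$, the difference has mean at most $3\alpha/8$ for all large $m\in I$. Choose $I'$ among these $m$, with $\beta\le\sum_{I'}1/f_m\le2\beta$, and put $\Omega_3:=\Omega\cap\Omega_1\cap\Omega_2$. For $m\in I'$,
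\begin{equation}\label{count}
C_0^2\,\varrho_m\,\E[\#\L'_m;\,\Omega_3]\ge\E\Big[\sum_{x\in\L'_m}W(x)M[x];\,\Omega_3\Big]\ge\frac{3\alpha}8 .
\end{equation}

\pf{Planting a subtree.} Label the vertices by words, as usual. Call a pair $(m,x)$ \emph{heavy} if $m\in I'$, $x\in\L_m$ and $M[x]>y_m$. Let $\mathcal H_{m,x}$ be the event that the environment lies in $\Omega_2\setminus\Omega$ and that $(m,x)$ is the only heavy pair with first coordinate at most $m$. These events are disjoint.

Take $\omega\in\Omega_3$ and $x\in\L'_m$, with $m\in I'$. Replace the subtree at $x$ by one with $y_m<M'[x]\le C_1y_m$. We claim that $\omega'\in\mathcal H_{m,x}$.

First, $\omega'\in\Omega_2$ because $|x|\ge k$. Second, \eqref{surgery} gives $D_{n_m}-D'_{n_m}\ge\varrho_m$, so $\omega'\notin\Omega$. Third, the sets $\L_l$ with $l\in I'$ and $l\le m$ are unchanged and contain no strict descendant of $x$. If $y\in\L_l$ with $l<m$, then by \eqref{sep},
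$$
M'[y]\le y_l/2+C_0\varrho_m\,C_1y_m/\varrho_l\le y_l .
$$
The other vertices of $\L_m$ are not affected. This proves the claim.

Resampling the subtree at a given word preserves $\P$. Therefore
$$
\P(\mathcal H_{m,x})\ge\P\big(\Omega_3\cap\{x\in\L'_m\}\big)\,\P(y_m<M\le C_1y_m).
$$
Sum over $x$ and over $m\in I'$. By \eqref{count},
$$
\epsilon\ge\P(\Omega_2\setminus\Omega)\ge c\sum_{m\in I'}\frac1{f_m}\ge c\beta,
$$
where $c>0$ and $\beta$ do not depend on $\epsilon$. This is a contradiction for small $\epsilon$. Hence $\alpha=0$ for every $K$, and Theorem \ref{t:as} is proved. \qed

\end{document}
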